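\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\def\e{\mathrm{e}}
\def\d{\mathrm{d}}
\def\J{\mathrm{J}}
\def\I{\mathrm{I}}
\def\Re{\mathrm{Re}\,}
\def\vB{v_{\mathsf{Be}}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Bessel kernel determinants: optimal hypotheses and uniqueness]{Bessel kernel determinants: optimal hypotheses\\ and uniqueness for the integrable equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruzza showed that multiplicative statistics of the Bessel process with a piecewise smooth, rapidly decreasing symbol solve an integrable partial differential equation, and he related them to a nonlocal Painlev\'e\,V equation.
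We extend the partial differential equation and its Lax pair to every measurable symbol for which the Fredholm series converges absolutely, and to every time at which the time derivative exists.
We determine these times, as well as the real symbols which give pole-free solutions.
We then prove the converse: the determinant is characterized by the boundary value problem for the partial differential equation if $\alpha\geq0$, and by the nonlocal Painlev\'e\,V problem if $\alpha>0$.
The first characterization fails for $\alpha<0$ and the second for $\alpha=0$.
The proofs use Gelfand--Levitan theory, a conservation law, and an argument of Borg--Marchenko type.
\end{abstract}

\maketitle

\section{Introduction and results}

For $\alpha>-1$, the \textit{Bessel kernel}
\be\label{eq:kernel}
K_{\mathsf{Be}}(\lambda,\mu)=\frac14\int_0^1\J_\alpha(\sqrt{\rho\lambda})\,\J_\alpha(\sqrt{\rho\mu})\,\d\rho,\qquad\lambda,\mu>0,
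\ee
defines the determinantal point process $\lambda_1<\lambda_2<\cdots$ which describes random matrices at a hard edge.
Given a function $\sigma$ and parameters $x>0$, $t\in\mathbb R$, the expectation of $\prod_i\bigl(1-\sigma(x^{-2}\lambda_i+t)\bigr)$ is
\be\label{eq:Q}
Q_\sigma(x,t)=1+\sum_{n\geq1}\frac{(-1)^n}{n!}\int_{(0,\infty)^n}\det\bigl(K_{\mathsf{Be}}(\lambda_i,\lambda_j)\bigr)_{i,j=1}^n\prod_{i=1}^n\sigma(x^{-2}\lambda_i+t)\,\d\lambda_i .
\ee
Where $Q_\sigma\neq0$ we set
\be\label{eq:v}
u=-\partial_x\log Q_\sigma,\qquad v=\vB+u,\qquad \vB=\frac{xt}2-\frac{4\alpha^2-1}{8x}.
\ee

For step functions $\sigma$, the determinant was expressed through the Painlev\'e\,V equation by Tracy and Widom~\cite{TW} (one step) and through coupled Painlev\'e\,V equations by Charlier and Doeraene~\cite{CD} (several steps).
Ruzza~\cite[Theorem~1.2]{R} proved that $v$ solves the integrable equation~\eqref{eq:PDE} below, and deduced a nonlocal Painlev\'e\,V equation.
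He assumes that $\sigma$ is smooth up to finitely many jumps, has a derivative integrable at $+\infty$, and decays faster than any power.
Later, Molag, Silva, and Zhang~\cite{MSZ} obtained $Q_\sigma$ and a related nonlocal equation as universal limits for $\sigma(\lambda)=(1+\e^{s+\lambda^m})^{-1}$, and Dai and Sheng~\cite{DS} derived the $x$-derivative of~\eqref{eq:PDE} from the modified KP and Toda hierarchies.
The equation is also used in the study of hole probabilities of free fermions~\cite{DLS}.

These works produce particular solutions, under smoothness and decay hypotheses.
We do not know of an earlier result showing that the partial differential equation or the nonlocal equation \textit{determines} $Q_\sigma$.
This paper has two aims.
\begin{itemize}
\item We replace the hypotheses under which~\eqref{eq:PDE} is known by necessary and sufficient ones (Theorem~\ref{thm1}).
\item We prove that each of the two equations characterizes $Q_\sigma$ (Theorems~\ref{thm2} and~\ref{thm3}).
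\end{itemize}

\begin{assumption}\label{ass}
The function $\sigma:\mathbb R\to\mathbb C$ is measurable and, for every $t\in\mathbb R$,
\[
\int_0^\infty\varpi(\mu)\,|\sigma(\mu+t)|\,\d\mu<\infty,\qquad \varpi(\mu)=\mu^\alpha(1+\mu)^{-\alpha-\frac12}.
\]
\end{assumption}

Since $K_{\mathsf{Be}}(\mu,\mu)\asymp\varpi(\mu)$, this says exactly that the term $n=1$ of~\eqref{eq:Q} converges absolutely. By Hadamard's inequality the whole series then does.
The assumption implies that $\sigma\in L^1_{\rm loc}$ and $\int_1^\infty\lambda^{-1/2}|\sigma|\,\d\lambda<\infty$, and for $\alpha\geq0$ it is equivalent to these two conditions.

We need three conventions. First, we call $t$ \textit{regular} if
\be\label{eq:omega}
\omega(s)=\int_0^\infty\mu^\alpha\e^{-\mu}\sigma(\mu+s)\,\d\mu
\ee
is differentiable at $s=t$. Second, as $\sigma$ need not have bounded variation, we define
\be\label{eq:stieltjes}
\int_t^\infty g(\lambda)\,\d\sigma(\lambda)=\frac{\d}{\d s}\Big|_{s=0}\int_t^\infty g(\lambda)\,\sigma(\lambda+s)\,\d\lambda .
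\ee
Third, as $v$ is in general only known to be continuous in $x$, we use quasi-derivatives. With $w=v_t$, we read
\be\label{eq:quasi}
f_{xx}-2v_xf=(f_x-2vf)_x+2vf_x,\qquad w_{xx}-4v_xw=(w_x-4vw)_x+4vw_x .
\ee
The statement that an equation containing one of these expressions holds includes the statement that $f$ and $f_x-2vf$, respectively $w$ and $w_x-4vw$, are $C^1$ in $x$.
If $v$ is $C^1$ in $x$, this is the classical meaning.

\begin{theorem}\label{thm1}
Let $\sigma$ satisfy Assumption~\ref{ass} and let $t\in\mathbb R$.
\begin{itemize}
\item[(i)] The function $Q_\sigma(\cdot,t)$ is $C^1$ and tends to $1$ as $x\to0_+$. For real $\sigma$, it has no zeros in $(0,\infty)$ if and only if $\sigma\leq1$ almost everywhere on $(t,\infty)$.
\item[(ii)] The derivative $v_t(x,t)$ exists for all $x$ with $Q_\sigma(x,t)\neq0$ if and only if $t$ is regular. In this case, for all such $x$,
\be\label{eq:PDE}
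(2v_x-t)\,v_t^2+\frac14v_{xt}^2-\frac12v_{xxt}\,v_t=\frac{\alpha^2}4 .
\ee
\item[(iii)] For $\lambda>t$ there is a function $f(x;\lambda,t)$, defined where $Q_\sigma\neq0$, such that
\be\label{eq:Schr}
-f_{xx}+2v_xf=\lambda f,\qquad f\sim\sqrt x\,\J_\alpha(x\sqrt{\lambda-t})\quad(x\to0_+),
\ee
\be\label{eq:general}
\partial_x\log Q_\sigma(x,t)=-\frac{\sqrt x}2\int_t^\infty f(x;\lambda,t)\,\J_\alpha(x\sqrt{\lambda-t})\,\sigma(\lambda)\,\d\lambda .
\ee
If $t$ is regular, then also
\be\label{eq:Lax}
(\lambda-t)f_t=\frac12v_{xt}f-v_tf_x,\qquad 2v_t=x+\int_t^\infty f^2\,\d\sigma(\lambda).
\ee
\item[(iv)] Suppose in addition that {\rm(A)} $\sigma$ is integrable at $+\infty$, or that {\rm(B)} $\sigma$ has locally bounded variation and $\int_1^\infty\lambda^{1/2}|\d\sigma|<\infty$.
Then $v$ is $C^1$ in $x$ and, up to the first zero of $Q_\sigma(\cdot,t)$,
\be\label{eq:TW}
Q_\sigma(x,t)=\exp\int_0^x\log\Bigl(\frac xy\Bigr)\Bigl(\int_t^\infty(\lambda-t)f(y;\lambda,t)^2\,\d\sigma(\lambda)\Bigr)\d y .
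\ee
Here the inner integral stands for $-\int_t^\infty\sigma\,\partial_\lambda\bigl((\lambda-t)f^2\bigr)\d\lambda$ in case {\rm(A)}, and is a Lebesgue--Stieltjes integral in case {\rm(B)}.
\end{itemize}
\end{theorem}

The proof occupies Sections~\ref{sec:prelim}--\ref{sec:proof1} and is independent of~\cite{R}.
It uses the Gelfand--Levitan description of Fredholm determinants, which goes back to Dyson~\cite{D} for $\alpha=\pm\frac12$, and the commutator argument for integrable operators~\cite{IIKS,TW}.

\subsection{Remarks on Theorem~\ref{thm1}}

\subsubsection{Regular times}\label{sec:regular}
The function $\omega$ is a convolution of $\sigma$ with $\mu_+^\alpha\e^{-\mu}$.
If $\alpha\geq0$ it is locally absolutely continuous, so almost every $t$ is regular.
If $\alpha>0$ and $\sigma$ is locally bounded, every $t$ is regular.
Thus, for $\alpha>0$, equation~\eqref{eq:PDE} holds for all $x,t$ for the gap probability of any Borel set $B$ with $\int_{B\cap(1,\infty)}\lambda^{-1/2}\d\lambda<\infty$.

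\subsubsection{Comparison with~\cite{R}}
The symbols of~\cite{R} satisfy (A).
For them every $t$ is regular, except the jump points when $\alpha\leq0$.
By (ii), these points must be excluded in any version of the theorem.
At regular $t$, the integral in~\eqref{eq:Lax} is the usual Stieltjes integral.
Indeed, for $\sigma$ of bounded variation, the difference quotient in~\eqref{eq:stieltjes} is the $\d\sigma(\lambda)$-integral of the mean of $g1_{(t,\infty)}$ between $\lambda-s$ and $\lambda$.

\subsection{The boundary value problem}

Fix $X>0$ and $T\in\mathbb R$.
By a \textit{solution with datum $v_0$} on the half-strip $(0,X]\times[T,\infty)$ we mean a complex function $v=\vB+u$, with $u=x^{2\alpha+1}U$, such that
\[
U\in W^{1,1}_{\rm loc}\bigl([T,\infty);C[0,X]\bigr),\qquad U(0,t)=v_0(t),
\]
and such that~\eqref{eq:PDE} holds on $(0,X]$ for almost every $t$.
The regularity condition holds, for instance, if $U$ and $U_t$ are continuous up to $x=0$.
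We call the solution \textit{tame} if
\be\label{eq:tame}
\sup_{0<x\leq X}|u(x,t)|=o(\sqrt t)\quad(t\to+\infty),\qquad \int^\infty|u_t(X,t)|\,\e^{-\varepsilon\sqrt t}\,\d t<\infty\quad\text{for all }\varepsilon>0 .
\ee
No decay is required, and no values are prescribed at $x=X$ or at $t=T$.

Following a scheme of Claeys and Tarricone~\cite{CT}, Ruzza~\cite[Section~1.2]{R} constructed a determinant solution of~\eqref{eq:PDE} with $u=x^{2\alpha+1}\bigl(v_0(t)+o(1)\bigr)$ for every smooth $v_0$ which decreases rapidly at $+\infty$ with all its derivatives.
Our second result is the converse.

\begin{theorem}\label{thm2}
Let $\alpha\geq0$.
\begin{itemize}
\item[(i)] Two tame solutions with the same datum coincide.
\item[(ii)] Let $\sigma\in L^1_{\rm loc}$ satisfy $\int_1^\infty\lambda^\alpha|\sigma|\,\d\lambda<\infty$, and let
\be\label{eq:datum}
v_0(t)=\frac{2^{-2\alpha-1}}{\Gamma(\alpha+1)^2}\int_t^\infty(\lambda-t)^\alpha\sigma(\lambda)\,\d\lambda .
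\ee
A tame solution with datum $v_0$ exists if and only if $Q_\sigma$ has no zeros in the half-strip. It is then given by~\eqref{eq:v}.
\item[(iii)] If $\sigma$ in {\rm(ii)} is real, a tame solution exists for every $X>0$ if and only if $\sigma\leq1$ almost everywhere on $(T,\infty)$.
\end{itemize}
\end{theorem}

Each datum considered in~\cite{R} has the form~\eqref{eq:datum}, with $\sigma$ the fractional derivative $2^{2\alpha+1}\Gamma(\alpha+1)(-\partial_t)^{\alpha+1}v_0$.
So every tame solution with such a datum comes from a Bessel kernel determinant, and (iii) is an explicit criterion for global existence. For $\alpha=0$ it reads $v_0'\geq-\frac12$.

The proof, in Section~\ref{sec:proof2}, follows in time a quantity which plays the role of the difference of two Weyl functions.
The evolution of Weyl functions is an established tool for integrable equations in a half-strip, see the survey~\cite{Sa}.
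Our last step adapts Bennewitz's proof~\cite{B} of Simon's local Borg--Marchenko theorem~\cite{Si}; see~\cite{KST,EGNT} for singular and distributional potentials.

\subsubsection{Uniqueness fails for $-1<\alpha<0$}
Equation~\eqref{eq:PDE} and $\vB$ depend only on $\alpha^2$.
Take the solutions of Theorem~\ref{thm2} of order $|\alpha|$, with $\sigma\in C_c^\infty$ and $0\leq\sigma\leq1$.
As $x^{2|\alpha|+1}=x^{4|\alpha|}x^{2\alpha+1}$, all of them are tame solutions of order $\alpha$ with datum $0$.

\subsubsection{The bound $o(\sqrt t)$ cannot be replaced by $O(\sqrt t)$}
Let $\alpha=0$, $\lambda_0<T$, $\kappa=\sqrt{t-\lambda_0}$, and
\[
Q=1+\int_0^xy\,\I_0(\kappa y)^2\,\d y,\qquad u=-Q_x/Q,
\]
where $\I_\nu$ is the modified Bessel function.
From $Q_t=x^2\I_1(\kappa x)^2/(2\kappa^2)$ we get $v_t=\frac12\varphi^2$, with $\varphi=\sqrt x\bigl(1-x\I_0(\kappa x)\I_1(\kappa x)/(\kappa Q)\bigr)$.
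Lemma~\ref{lem:GL} below, with $\ell=-\delta_{-\kappa^2}$ and $z=0$, gives $\varphi_{xx}=(2v_x-t)\varphi$, and~\eqref{eq:PDE} follows.
Here $\sup_x|u|=O(\sqrt t)$ and $u_t(X,t)=O(1)$, but the datum is $v_0=-1$ for every $\lambda_0$.

\subsection{The nonlocal Painlev\'e V equation}

Set $t=0$. Eliminating $v$ from~\eqref{eq:PDE}, \eqref{eq:Schr}, and~\eqref{eq:Lax} gives
\be\label{eq:PV}
w^2(f_{xx}+\lambda f)=\Bigl(\frac12ww_{xx}-\frac14w_x^2+\frac{\alpha^2}4\Bigr)f,\qquad w=\frac x2+\frac12\int_0^\infty f^2\,\d\sigma(\lambda).
\ee
Written for $x^{-1/4}f(\sqrt x;\lambda)$, this is the nonlocal Painlev\'e\,V equation of~\cite[Corollary~1.4]{R}.

\begin{theorem}\label{thm3}
Let $\alpha>0$ and let $\sigma$ satisfy Assumption~\ref{ass} and {\rm(B)}.
There is at most one Borel function $f(x;\lambda)$ on $(0,X]\times(0,\infty)$ such that $(1+\lambda)^{1/4}f$ is bounded, $f$ and $w$ are $C^2$ in $x$, equation~\eqref{eq:PV} holds (with a Lebesgue--Stieltjes integral), and $f\sim\sqrt x\,\J_\alpha(x\sqrt\lambda)$ as $x\to0_+$ for each $\lambda$.
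It exists if and only if $Q_\sigma(\cdot,0)$ has no zeros in $(0,X]$, and it then determines $Q_\sigma(\cdot,0)$ by~\eqref{eq:TW}.
\end{theorem}

The proof is in Section~\ref{sec:proof3}.
The statement is false for $\alpha=0$.
Take $\sigma=\frac12(1_{(-\infty,1]}+1_{(-\infty,2]})$, $f(x;1)=\sqrt{2x}\cos\theta(x)$, and $f(x;2)=\sqrt{2x}\sin\theta(x)$, with any smooth $\theta$ such that $\theta(0)=\frac\pi4$. Then $w=0$ and~\eqref{eq:PV} holds trivially.
We make no claim about~\eqref{eq:PV} for $\alpha<0$.

\section{Operator preliminaries}\label{sec:prelim}

Standard properties of Bessel functions~\cite[Chapter~10]{DLMF} are used throughout.

\subsection{Kernels and resolvents}
Let
\[
\eta(x;\mu)=\eta_\alpha(x;\mu)=\mu^{-\alpha/2}\sqrt x\,\J_\alpha(x\sqrt\mu),\qquad q_0=\frac{4\alpha^2-1}{4x^2}=2\partial_x\vB-t .
\]
Then $x^{-\alpha-1/2}\eta$ is an entire function of $x^2\mu$. We have $\eta_{xx}=(q_0-\mu)\eta$, $\partial_\mu\eta_\alpha=-\frac x2\eta_{\alpha+1}$, and
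\be\label{eq:etabound}
|\eta(x;\mu)|\leq C(x^{-2}+\mu)^{-\frac\alpha2-\frac14},\qquad\mu\geq0 .
\ee
Fix an arbitrary $X>0$ and put $\beta=\min(0,\alpha+\frac12)>-\frac12$.
Let $\mathfrak K$ be the Banach space of continuous symmetric kernels $A$ on $(0,X]^2$ with $\|A\|=\sup(yy')^{-\beta}|A(y,y')|<\infty$.
The function $E(\mu)=\eta(\cdot;\mu)\otimes\eta(\cdot;\mu)$ is entire with values in $\mathfrak K$. By~\eqref{eq:etabound} for $\alpha$ and $\alpha+1$,
\be\label{eq:Ebound}
\|E(\mu)\|\leq C(1+\mu)^{-\alpha-\frac12},\qquad\|E'(\mu)\|\leq C(1+\mu)^{-\alpha-1},\qquad\mu\geq0 .
\ee

As $y^{2\beta}$ is integrable, classical Fredholm theory applies to $A\in\mathfrak K$ on each interval $(0,x)$, $x\leq X$.
Let $Q(x)$ be the determinant of $1-A$ there. When $Q(x)\neq0$, let $R_x$ be the resolvent kernel, so that $R_x=A+R_xA$ with integration over $(0,x)$.
By Hadamard's inequality, the Fredholm series for $Q$ and $QR_x$ converge uniformly for $x\leq X$ and bounded $\|A\|$, so both are entire in $A$.
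They also show that $Q(0_+)=1$ and that $Q$ is $C^1$, with $Q_x=-QR_x(x,x)$. Define
\begin{align*}
u(x)&=R_x(x,x)=-Q_x/Q,\\
\varphi(x;z)&=\eta(x;z)+\int_0^xR_x(x,y)\eta(y;z)\,\d y,\\
k_0(z,\mu)&=\int_0^x\eta(y;z)\eta(y;\mu)\,\d y,\\
k(z,\mu)&=k_0(z,\mu)+\int_0^x\!\!\int_0^x\eta(y;z)R_x(y,y')\eta(y';\mu)\,\d y\,\d y' .
\end{align*}
We often omit $x$ from the notation. For small $x$ we have $|R_x(x,y)|\leq C(xy)^\beta$, hence
\be\label{eq:smallx}
\varphi(x;z)=\eta(x;z)\bigl(1+O(x^{2\beta+1})\bigr),\qquad x\to0_+ .
\ee
The first variation of the resolvent is $\delta R_x=(1+R_x)\,\delta A\,(1+R_x)$. Therefore
\be\label{eq:variation}
\delta A=E(\mu)\quad\Longrightarrow\quad\delta u=\varphi(\mu)^2,\qquad\delta\varphi(z)=\varphi(\mu)k(z,\mu).
\ee
For a finite perturbation of rank one, we have
\be\label{eq:rankone}
u[A+\gamma E(0)]-u[A]=\frac{\gamma\,\varphi(0)^2}{1-\gamma k(0,0)}
\ee
whenever both determinants are nonzero.

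The kernel of interest is
\be\label{eq:At}
A_t=\ell_t(E),\qquad\text{where}\quad\ell_t(h)=\frac12\int_0^\infty h(\mu)\,\mu^\alpha\sigma(\mu+t)\,\d\mu .
\ee
The integral converges in $\mathfrak K$ by~\eqref{eq:Ebound} and Assumption~\ref{ass}.
By~\eqref{eq:kernel}, $x^2K_{\mathsf{Be}}(x^2\mu,x^2\mu')=\frac12(\mu\mu')^{\alpha/2}k_0(\mu,\mu')$.
Andr\'eief's identity, applied term by term, then shows that the determinant of $A_t$ is $Q(x)=Q_\sigma(x,t)$.

For any kernel of the form $A=\ell(E)$, the resolvent equation gives $R_x(x,y)=\ell\bigl(\varphi(x;\cdot)\eta(y;\cdot)\bigr)$. Thus
\be\label{eq:dual}
u=\ell(\varphi\eta),\qquad\varphi(z)=\eta(z)+\ell\bigl(k_0(z,\cdot)\varphi\bigr).
\ee

\subsection{Translations and dilations of the symbol}

\begin{lemma}\label{lem:time}
Let $h$ be a smooth function on $[0,\infty)$ with values in a Banach space, such that $\|h\|+\|h'\|=O\bigl((1+\mu)^{-\alpha-1/2}\bigr)$. Put $G(\mu)=\mu^\alpha\bigl(h(\mu)-h(0)\e^{-\mu}\bigr)$.
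Then $s\mapsto\ell_s(h)-\frac12h(0)\omega(s)$ is continuous.
At every continuity point $t$ of $\omega$ it has the derivative $-\frac12\int_0^\infty G'(\mu)\sigma(\mu+t)\,\d\mu$.
\end{lemma}

\begin{proof}
Extend $G$ by zero to $\mu\leq0$. The function in question is $\frac12\int G(\lambda-s)\sigma(\lambda)\d\lambda$.
It is continuous because $G$ is continuous on $\mathbb R$ and $O(\mu^{-1/2})$ at infinity.
Moreover, $G$ is locally absolutely continuous and $G'=\gamma\mu_+^\alpha\e^{-\mu}+G_1$, where $\gamma$ is a constant vector and $G_1$ is again continuous on $\mathbb R$ and $O(\mu^{-1/2})$.
By Fubini's theorem, the increment from $t$ to $s$ is
\[
-\frac12\int_t^s\Bigl(\gamma\,\omega(\tau)+\int G_1(\lambda-\tau)\sigma(\lambda)\,\d\lambda\Bigr)\d\tau,
\]
and the integrand is continuous at $\tau=t$.
\end{proof}

If $t$ is regular, it follows that $\dot\ell_t(h)=\partial_t\ell_t(h)$ exists. This operation commutes with bounded linear maps.
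In particular $\dot A_t=\dot\ell_t(E)$ exists in $\mathfrak K$, and~\eqref{eq:variation} gives, at fixed $z$,
\be\label{eq:ut}
u_t=\dot\ell_t(\varphi^2),\qquad\varphi_t(z)=\dot\ell_t\bigl(\varphi\,k(z,\cdot)\bigr).
\ee
If $\sigma$ vanishes near $+\infty$, no growth condition on $h$ is needed.

Next, replace $\sigma(\mu+t)$ by $\sigma(c\mu+t)$ in~\eqref{eq:At}, and mark the resulting objects with a superscript $c$.
Then $\ell^c(h)=c^{-\alpha-1}\ell_t\bigl(h(\cdot/c)\bigr)$ and $A^c(y,y')=c^{-1/2}A_t(y/\sqrt c,y'/\sqrt c)$. Hence
\be\label{eq:scaling}
u^c(x)=c^{-\frac12}u(x/\sqrt c),\qquad\varphi^c(x;z)=c^{\frac\alpha2+\frac14}\varphi(x/\sqrt c;cz).
\ee

\section{Differential equations}\label{sec:DE}

\subsection{The Lax pair for truncated symbols}

\begin{lemma}\label{lem:GL}
Let $\ell$ be a finite complex measure with compact support in $\mathbb R$, and let $A=\ell(E)$.
Then $u$ and $\varphi$ are meromorphic in $x$ near $(0,X]$. Where $Q\neq0$,
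\be\label{eq:GL}
\varphi_{xx}=(q_0+2u_x-z)\varphi,\qquad(z-\mu)k(z,\mu)=\varphi(z)\varphi_x(\mu)-\varphi_x(z)\varphi(\mu).
\ee
\end{lemma}

\begin{proof}
We work with continuous functions on a compact set containing $z$, $\mu$, and the support of $\ell$.
Let $Z$ be multiplication by the variable, and let $(Kh)(z)=\ell\bigl(k_0(z,\cdot)h\bigr)$.
The operators $K$ and $A|_{L^2(0,x)}$ are products of the same two factors in opposite orders.
So $1-K$ is invertible when $Q\neq0$, and $k$ is the symmetric kernel of $(1-K)^{-1}K$.
By~\eqref{eq:dual}, $(1-K)\varphi=\eta$.
Since $K$ is compact and analytic in $x$, the analytic Fredholm theorem gives the first claim.

We have $(z-\mu)k_0(z,\mu)=\eta(z)\eta_x(\mu)-\eta_x(z)\eta(\mu)$, as both sides have the same $x$-derivative and are $O(x^{2\alpha+2})$ at $0$. Thus
\[
K_xh=\eta\,\ell(\eta h),\qquad[Z,K]h=\eta\,\ell(\eta_xh)-\eta_x\,\ell(\eta h).
\]
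It follows that $(1-K)\varphi_x=\eta_x+u\eta$, and then that
\begin{align*}
(1-K)\varphi_{xx}&=\eta_{xx}+u_x\eta+u\eta_x+\eta\,\ell(\eta\varphi_x),\\
(1-K)Z\varphi&=Z\eta+\eta\,\ell(\eta_x\varphi)-u\eta_x .
\end{align*}
The right-hand sides add up to $(q_0+2u_x)\eta$, which proves the first equation.
Put $\chi=(1-K)^{-1}\eta_x=\varphi_x-u\varphi$. The same commutator gives
\[
(1-K)(Z-\mu)k(\cdot,\mu)=(Z-\mu)k_0(\cdot,\mu)+[Z,K]k(\cdot,\mu)=\eta\,\chi(\mu)-\eta_x\,\varphi(\mu).
\]
Applying $(1-K)^{-1}$ proves the second equation.
\end{proof}

\begin{proposition}\label{prop:trunc}
Suppose that $\sigma$ satisfies Assumption~\ref{ass} and vanishes near $+\infty$, and that $t$ is regular. Put $w=v_t$. Where $Q_\sigma\neq0$, equation~\eqref{eq:PDE} holds and
\be\label{eq:Laxphi}
z(\varphi_t-\varphi_z)=\tfrac12(w_x+\alpha)\varphi-w\varphi_x .
\ee
\end{proposition}

\begin{proof}
Here $\dot\ell_t$ is a compactly supported distribution on $[0,\infty)$. So $u_t=\dot\ell_t(\varphi^2)$ is smooth in $x$, and $u_{xt}=2\dot\ell_t(\varphi\varphi_x)$.
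For smooth $h$, Lemma~\ref{lem:time} gives
\[
\dot\ell_t(\mu h)=-\ell_t\bigl((\alpha+1)h+\mu h'\bigr)=\partial_c\ell^c(h)\big|_{c=1}.
\]
By~\eqref{eq:variation} and~\eqref{eq:scaling}, this implies
\[
\dot\ell_t\bigl(\mu\,\varphi(\mu)k(z,\mu)\bigr)=\partial_c\varphi^c(z)\big|_{c=1}=\bigl(\tfrac\alpha2+\tfrac14\bigr)\varphi-\tfrac x2\varphi_x+z\varphi_z .
\]
By~\eqref{eq:GL},
\[
\dot\ell_t\bigl((z-\mu)\varphi(\mu)k(z,\mu)\bigr)=\tfrac12u_{xt}\varphi-u_t\varphi_x .
\]
The left-hand sides add up to $z\varphi_t$ by~\eqref{eq:ut}. Since $w=u_t+\frac x2$, we obtain~\eqref{eq:Laxphi}.

Now take $z=0$. By~\eqref{eq:smallx} and meromorphy, $\varphi(\cdot;0)$ has isolated zeros.
Away from them, $p=\varphi_x/\varphi$ satisfies $p_x+p^2=2v_x-t$ and $w_x=2pw-\alpha$.
Hence $w_{xx}=2p_xw+2pw_x$, and the left-hand side of~\eqref{eq:PDE} equals $(pw-\frac12w_x)^2=\frac14\alpha^2$.
By continuity the equation holds at the zeros too.
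\end{proof}

\subsection{First-order systems}
Fix $t$, and let $v$ be any continuous function of $x$ on an interval.
By~\eqref{eq:quasi}, the equation $-f_{xx}+2v_xf=\lambda f$ means that
\be\label{eq:system2}
Y=\begin{pmatrix}f\\f_x-2vf\end{pmatrix}\quad\text{solves}\quad Y_x=BY,\qquad B=\begin{pmatrix}2v&1\\-\lambda-4v^2&-2v\end{pmatrix}.
\ee
The next lemma is a version of the classical third-order equation for products of solutions.

\begin{lemma}\label{lem:system}
A function $w$ satisfies~\eqref{eq:PDE}, with $w$ in place of $v_t$, if and only if it is the first component of a solution $V=(w,a,b)$ of
\be\label{eq:system3}
w_x=4vw+2a,\qquad a_x=b-(t+4v^2)w,\qquad b_x=-2(t+4v^2)a-4vb
\ee
such that $a^2-wb=\frac14\alpha^2$.
\end{lemma}

\begin{proof}
Define $a$ and $b$ by the first two equations. Then the left-hand side of~\eqref{eq:PDE} equals $a^2-wb$.
So we only have to derive the third equation from $a^2-wb=\frac14\alpha^2$, knowing that $w,a$ are $C^1$ and $b$ is continuous.
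Where $w\neq0$, it follows by differentiation.
If $w(x_0)=0$ and $V(x_0)\neq0$, then either $w_x(x_0)\neq0$, or $b(x_0)\neq0$ and $w\sim b(x_0)(x-x_0)^2$.
In both cases $x_0$ is an isolated zero of $w$, and the third equation extends to $x_0$ by continuity.
Thus~\eqref{eq:system3} holds on the open set $\{V\neq0\}$.
A nonzero solution of a linear system cannot tend to zero at a point where the coefficients are continuous. So this set is empty or the whole interval.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $v_n\to v$ uniformly on a nondegenerate compact interval. Let $Y_n$ solve~\eqref{eq:system2}, or~\eqref{eq:system3}, with $v_n$ in place of $v$.
If the first components of $Y_n$ converge pointwise, then $Y_n$ converges uniformly to a solution of the limiting system.
\end{lemma}

\begin{proof}
In either system, a solution whose first component vanishes identically is zero.
If $|Y_n(x_0)|$ were unbounded, a subsequence of $Y_n/|Y_n(x_0)|$ would converge to a nonzero solution with this property.
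So $Y_n(x_0)$ is bounded, and every subsequence of $Y_n$ has a further subsequence converging uniformly to a solution.
Any two such limits have the same first component, hence agree.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec:proof1}

\begin{proof}[Proof of {\rm(i)}]
The first sentence was shown in Section~\ref{sec:prelim}. Let $\sigma$ be real.
The Hankel transform $\widehat g(\mu)=\mu^{\alpha/2}\int_0^\infty g(y)\eta(y;\mu)\d y$ is unitary from $L^2(\d y)$ onto $L^2(\frac12\d\mu)$. For $g\in L^2(0,x)$,
\be\label{eq:form}
\langle g,(1-A_t)g\rangle=\frac12\int_0^\infty|\widehat g(\mu)|^2\bigl(1-\sigma(\mu+t)\bigr)\d\mu .
\ee
Suppose $\sigma\leq1$ almost everywhere on $(t,\infty)$.
By Assumption~\ref{ass}, the inequality is strict on a set of positive measure.
Since $\widehat g$ is analytic on $(0,\infty)$, the form~\eqref{eq:form} is positive for $g\neq0$. Hence $Q_\sigma(x,t)\neq0$.

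Otherwise there is a Lebesgue point in $(t,\infty)$ at which $\sigma>1$. So there is $h\in C_c^\infty(0,\infty)$ with $\int|h|^2(1-\sigma(\mu+t))\d\mu<0$.
Write $h=\widehat g$. Repeated integration by parts shows that $g$ decreases rapidly at infinity.
By~\eqref{eq:etabound}, $\mu^\alpha\eta(y;\mu)^2\leq Cy^{2\alpha+2}\varpi(\mu)$ for $y\geq1$.
Hence the transform of $g1_{(0,x)}$ tends to $h$ in $L^2\bigl((1+|\sigma(\mu+t)|)\d\mu\bigr)$ as $x\to\infty$.
By~\eqref{eq:form}, the top of the spectrum of the compact self-adjoint operator $A_t|_{L^2(0,x)}$ exceeds $1$ for large $x$.
It is continuous in $x$ and tends to $0$ as $x\to0_+$. So it equals $1$ for some $x$, and there $Q_\sigma(x,t)=0$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)} and {\rm(iii)}]
Define $f(x;\lambda,t)=(\lambda-t)^{\alpha/2}\varphi(x;\lambda-t)$, with $\varphi$ built from $A_t$.
The boundary condition in~\eqref{eq:Schr} follows from~\eqref{eq:smallx}, and~\eqref{eq:general} from~\eqref{eq:dual}.

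Let $\sigma_n=\sigma1_{(-\infty,n]}$ for $n>t+1$, and fix a compact interval on which $Q_\sigma(\cdot,t)\neq0$.
By~\eqref{eq:Ebound}, $A^{(n)}_t\to A_t$ in $\mathfrak K$. So $v$, $\varphi$, and $\varphi_z$ are uniform limits of the corresponding functions for $\sigma_n$.
Lemmas~\ref{lem:GL} and~\ref{lem:limit} give the differential equation in~\eqref{eq:Schr} and the convergence of $\varphi_x$.

Let $t$ be regular. By~\eqref{eq:ut}, $v_t$ exists and satisfies the second identity in~\eqref{eq:Lax}.
The time $t$ is regular for $\sigma_n$ too, and
\[
\dot A_t-\dot A^{(n)}_t=-\frac12\int_{n-t}^\infty(\mu^\alpha E)'\,\sigma(\mu+t)\,\d\mu\to0\quad\text{in }\mathfrak K .
\]
So $w=v_t$ and $\varphi_t$ are also uniform limits.
By Proposition~\ref{prop:trunc} and Lemmas~\ref{lem:system} and~\ref{lem:limit}, the triples $(w_n,a_n,b_n)$ converge to a solution of~\eqref{eq:system3} with $a^2-wb=\frac14\alpha^2$.
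This proves~\eqref{eq:PDE} and the convergence of $w_x$.
We can now pass to the limit in~\eqref{eq:Laxphi}, which is equivalent to the first identity in~\eqref{eq:Lax}.

Conversely, suppose that $v_t(x,t)$ exists for one $x$ so small that $Q_\sigma(x,t)\neq0$ and $\varphi(x;0)\neq0$.
Write $A_s=\widehat A_s+\gamma(s)E(0)$ with $\gamma(s)=\frac12(\omega(s)-\omega(t))$.
By Lemma~\ref{lem:time}, $\widehat A_s$ is continuous in $s$.
Put $\delta(s)=u[A_s]-u[\widehat A_s]$, which tends to $0$ as $s\to t$. By~\eqref{eq:rankone}, for $s$ near $t$,
\[
\gamma(s)=\frac{\delta(s)}{\varphi(0)^2+\delta(s)k(0,0)},
\]
where $\varphi$ and $k$ are built from $\widehat A_s$.
So $\omega$ is continuous at $t$.
By Lemma~\ref{lem:time} again, $\widehat A_s$ is differentiable at $t$. Hence so are $\delta$ and $\gamma$, and $t$ is regular.
\end{proof}

\begin{proof}[Proof of {\rm(iv)}]
We claim that $c\mapsto A^c$ is $C^1$ near $c=1$, with derivative $\frac12\int_t^\infty(\lambda-t)^{\alpha+1}E(\lambda-t)\,\d\sigma(\lambda)$ at $c=1$, the integral being read as in the statement.

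In case (A), differentiate $A^c=c^{-\alpha-1}\ell_t(E(\cdot/c))$ under the integral. By~\eqref{eq:Ebound}, the derivative is dominated by $C(1+\varpi(\mu))|\sigma(\mu+t)|$.

In case (B), $\sigma$ has a limit at $+\infty$, which is $0$ by Assumption~\ref{ass}. By Fubini's theorem,
\[
A^c=-\frac12\int_{(t,\infty)}F\Bigl(\frac{\lambda-t}c\Bigr)\d\sigma(\lambda),\qquad F(m)=\int_0^m\mu^\alpha E(\mu)\,\d\mu .
\]
We may differentiate because $\|F(m)\|+m\|F'(m)\|\leq C(1+m)^{1/2}$.

By the claim and~\eqref{eq:scaling}, $u$ is $C^1$ in $x$. Differentiating at $c=1$ and using~\eqref{eq:variation}, we find
\[
(xu)_x=-\int_t^\infty(\lambda-t)f^2\,\d\sigma(\lambda).
\]
Both $u$ and the right-hand side are $O(x^{2\beta})$ as $x\to0_+$. Two integrations from $0$ give~\eqref{eq:TW}.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec:proof2}

In this section $\alpha\geq0$. Until Section~\ref{sec:existence}, $u$ is not assumed to come from a determinant.
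For $\zeta\in\mathbb C$ we write
\[
\kappa=\sqrt\zeta\quad(\Re\kappa\geq0),\qquad\rho(x)=\frac x{1+|\kappa|x},\qquad\|g\|_x=\sup_{(0,x]}|g| .
\]

\subsection{The regular solution}

\begin{lemma}\label{lem:Riccati}
There are $\varepsilon_0,C>0$, depending only on $\alpha$, with the following property.
Let $x_1>0$, and suppose that $\Re\zeta\geq0$ or $|\zeta|x_1^2\leq1$.
Let $u$ be continuous with $\rho(x_1)\|u\|_{x_1}\leq\varepsilon_0$.
Then $\varphi_{xx}=(q_0+2u_x+\zeta)\varphi$ has on $(0,x_1]$ a solution of the form
\be\label{eq:regular}
\varphi=\eta(x;-\zeta)\exp\int_0^xr(y)\,\d y,\qquad|\eta(x;-\zeta)|\asymp\rho(x)^{\alpha+\frac12}\e^{x\Re\kappa},\qquad\|r\|_x\leq C\|u\|_x .
\ee
The function $r$ does not depend on $x_1$ and is holomorphic in $(u,\zeta)$.
For two such functions $u,\tilde u$ we have $\|r-\tilde r\|_x\leq C\|u-\tilde u\|_x$.
\end{lemma}

\begin{proof}
Write $\eta=\eta(x;-\zeta)=x^{\alpha+1/2}\xi^{-\alpha}\I_\alpha(\xi)$ with $\xi=\kappa x$. Here $|\arg\xi|\leq\frac\pi4$ or $|\xi|\leq1$.
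The zeros of $\xi^{-\alpha}\I_\alpha(\xi)$ are purely imaginary and have modulus greater than $2$.
The asymptotics of $\I_\alpha$ therefore give the two-sided bound on $\eta$. They also give $|p_0|\leq C/\rho$ for $p_0=\eta_x/\eta$.

The logarithmic derivative of $\rho^{2\alpha+1}\e^{2x\Re\kappa}$ is at least $1/(4\rho)$, as one checks separately for $|\xi|\leq1$ and $|\xi|>1$.
Hence the operator $\mathcal Sg=\eta^{-2}\int_0^x\eta^2g\,\d y$ satisfies
\[
\|\mathcal S(p_0g)\|_x\leq C_0\|g\|_x,\qquad\|\mathcal Sg\|_x\leq C_0\rho(x)\|g\|_x .
\]
The Riccati equation for $\varphi_x/\varphi=p_0+r$ is $(r-2u)_x=-2p_0r-r^2$. It is implied by
\[
r=2u-\mathcal S(4p_0u+r^2).
\]
For small $\varepsilon_0$, the right-hand side maps the ball $\|r\|_{x_1}\leq1/(4C_0\rho(x_1))$ to itself and has Lipschitz constant $\frac12$ there.
Its fixed point obeys $\|r-\tilde r\|_x\leq(2+4C_0)\|u-\tilde u\|_x+\frac12\|r-\tilde r\|_x$. This gives both estimates on $r$, the first by taking $\tilde u=0$.
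Holomorphy follows from the implicit function theorem.
Bounded solutions of this Volterra equation are unique by Gronwall's inequality, so $r$ does not depend on $x_1$.
\end{proof}

\subsection{A conservation law}
From now on $z$ is a fixed spectral parameter and $\zeta=t-z$. Thus $\varphi$ solves $-\varphi_{xx}+2v_x\varphi=z\varphi$. We put $\psi=\kappa^\alpha\varphi$.

\begin{proposition}\label{prop:conservation}
Let $v$ be a solution on the half-strip. Suppose that $\Re\zeta\geq0$, $\zeta\neq0$, and $\|u(\cdot,t)\|_X\leq\varepsilon_0|\kappa|$ for $t$ in some interval. Then, for almost every $t$ in it,
\be\label{eq:conservation}
\zeta\,\partial_t(\psi^{-2})=\partial_x(v_t\,\psi^{-2}),\qquad0<x\leq X .
\ee
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Riccati}, $t\mapsto r$ is $W^{1,1}_{\rm loc}$ with values in the bounded continuous functions on $(0,X]$.
Fix $t$ at which $U$ is differentiable and~\eqref{eq:PDE} holds. Put
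\[
w=v_t,\qquad p=\psi_x/\psi,\qquad m=p-2v,\qquad g=\psi_t/\psi,\qquad H=\tfrac12w_x-wp .
\]
Then~\eqref{eq:conservation} says that $H+\zeta g=0$.

We have $m_x=-z-p^2$. Differentiating the integrated form of this equation in $t$ gives $(p_t-2w)_x=-2pp_t$. As $g_x=p_t$, we get
\[
(\psi^2g_x)_x=2\psi^2w_x .
\]
With $a,b$ as in Lemma~\ref{lem:system}, we have $H=a-wm$. Put $N=b-2am+wm^2$.
From~\eqref{eq:system3} and $m_x=-z-(m+2v)^2$ we compute $H_x=N-\zeta w$ and $N_x=-2\zeta H-2pN$. Therefore
\[
(\psi^2H_x)_x=-2\zeta\psi^2w_x .
\]
It follows that $H+\zeta g=\gamma_1+\gamma_2\int_x^X\psi^{-2}\d y$, with $\gamma_1,\gamma_2$ independent of $x$.

Let $x\to0_+$. By~\eqref{eq:regular}, $\zeta g\to\frac\alpha2$ and $xp\to\alpha+\frac12$.
Also $w/x=\frac12+x^{2\alpha}U_t$ has a limit $w_0$, equal to $\frac12$ if $\alpha>0$.
So the mean of $H$ over $(x,2x)$ tends to $\frac12w_0-(\alpha+\frac12)w_0=-\frac\alpha2$, and the mean of $H+\zeta g$ tends to $0$.
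Since $\psi^{-2}\sim\mathrm{const}\cdot x^{-2\alpha-1}$ is not integrable at $0$, this forces $\gamma_1=\gamma_2=0$.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm2}\,{\rm(i)}]
Let $v,\tilde v$ be tame solutions with the same datum. Fix $t_0\geq T$ and $0<X'<X$.
The function $M(t)=\|u(\cdot,t)\|_X+\|\tilde u(\cdot,t)\|_X$ is continuous and $o(\sqrt t)$. Let
\[
\Pi=\{z:\Re z\leq t_0,\ |z-t_0|\geq\Lambda\},\qquad\kappa_0=\sqrt{t_0-z}.
\]
For $z\in\Pi$ and $t\geq t_0$ we have $\Re\zeta\geq0$ and
\[
\Re\kappa\geq\max\bigl(\Re\kappa_0,\sqrt{t-t_0}\bigr),\qquad\Re\kappa_0\geq\sqrt{\Lambda/2}.
\]
By taking $\Lambda$ large we can therefore make $M(t)/\Re\kappa$ as small as we wish, uniformly in such $z$ and $t$.
In particular Lemma~\ref{lem:Riccati} applies with $x_1=X$. It gives
\be\label{eq:ratio}
\log(\tilde\varphi/\varphi)=O(x^{2\alpha+2}),
\ee
uniformly in $z$ and locally uniformly in $t$. Hence $\tilde\psi^{-2}-\psi^{-2}=O(x)$ as $x\to0_+$, and we may define
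\[
D(z,t)=\int_0^X\bigl(\tilde\psi^{-2}-\psi^{-2}\bigr)\d x .
\]

\smallskip
\textit{Step 1: $D$ is almost conserved.}
Integrate the difference of the two conservation laws~\eqref{eq:conservation} over $[\delta,X]\times[t_0,t_1]$. With $w=v_t$, the flux at $x=\delta$ is
\[
(\tilde w-w)\tilde\psi^{-2}+w\bigl(\tilde\psi^{-2}-\psi^{-2}\bigr)=O\bigl(|\tilde U_t-U_t|(\delta,t)\bigr)+O\bigl(\delta|w(\delta,t)|\bigr).
\]
The data agree, so $\tilde U_t(0,t)=U_t(0,t)$ almost everywhere.
By dominated convergence, this flux gives no contribution as $\delta\to0$. Thus
\[
D(z,t_1)-D(z,t_0)=\int_{t_0}^{t_1}\zeta^{-1}\bigl(\tilde w\tilde\psi^{-2}-w\psi^{-2}\bigr)\big|_{x=X}\,\d t .
\]
For $\Lambda$ large, \eqref{eq:regular} gives
\[
|\zeta^{-1}\psi(X)^{-2}|\leq C\e^{-2X(\Re\kappa-CM(t))}\leq C\e^{-2X'\Re\kappa_0}\,\e^{-(X-X')\sqrt{t-t_0}},
\]
and likewise for $\tilde\psi$.
By the second condition in~\eqref{eq:tame}, the limit $L(z)=\lim_{t\to+\infty}D(z,t)$ exists uniformly on $\Pi$, and
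\be\label{eq:DL}
|D(z,t_0)-L(z)|\leq C\e^{-2X'\Re\kappa_0},\qquad z\in\Pi .
\ee

\smallskip
\textit{Step 2: $L=0$.}
Put $\Delta=\zeta^\alpha D=\int_0^X(\tilde\varphi^{-2}-\varphi^{-2})\d x$. Then $t^{-\alpha}\Delta\to L$ locally uniformly.
Fix an integer $n>\alpha$ and a point $z$ in the interior of $\Pi$, and let $t$ be large.
We bound $\partial_z^n\varphi^{-2}$ by Cauchy's estimate, in two ranges of $x$.
\begin{itemize}
\item If $x\leq\frac12t^{-1/2}$, Lemma~\ref{lem:Riccati} with $x_1=x$ shows that $\varphi^{-2}$ is holomorphic and $O(x^{-2\alpha-1})$ on the disc $|\zeta|<x^{-2}$. This disc contains the disc of radius $\frac12x^{-2}$ about $t-z$. So $|\partial_z^n\varphi^{-2}|\leq Cx^{2n-2\alpha-1}$.
\item If $x\geq\frac12t^{-1/2}$, then $|\varphi^{-2}|\leq Ct^{\alpha+1/2}\e^{-x\sqrt t}$ on the disc $|\zeta-t|\leq\frac t2$, by~\eqref{eq:regular} and $M=o(\sqrt t)$. So $|\partial_z^n\varphi^{-2}|\leq Ct^{\alpha+1/2-n}\e^{-x\sqrt t}$.
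\end{itemize}
The constants do not depend on $t$, and the same bounds hold for $\tilde\varphi$.
Integrating in $x$ gives $\partial_z^n\Delta=O(t^{\alpha-n})$. Hence $L^{(n)}=0$, and $L$ is a polynomial on $\Pi$.

Now let $z\to-\infty$ along the real axis. By~\eqref{eq:regular} and~\eqref{eq:ratio},
\[
|D(z,t_0)|\leq C\kappa_0^{-2\alpha}\int_0^Xx(1+\kappa_0x)^{2\alpha+1}\e^{-2\kappa_0x}\,\d x\to0 .
\]
By~\eqref{eq:DL}, the polynomial $L$ tends to $0$, so it vanishes.

\smallskip
\textit{Step 3: an entire function.}
From now on $t=t_0$. For any $z\in\mathbb C$, Lemma~\ref{lem:Riccati} applies for small $x$. There we define
\[
d=\int_0^x\bigl(\tilde\varphi^{-2}-\varphi^{-2}\bigr)\d y,\qquad
\Phi=\begin{pmatrix}\varphi&0\\\varphi_x-2v\varphi&\varphi^{-1}\end{pmatrix},\qquad
P=\tilde\Phi\begin{pmatrix}1&d\\0&1\end{pmatrix}\Phi^{-1}.
\]
Then $P_{12}=\varphi\tilde\varphi d$.
Let $B,\tilde B$ be the matrices~\eqref{eq:system2} with $\lambda=z$.
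From $\Phi_x=B\Phi-\varphi^{-2}\Phi\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ we get
\[
P_x=\tilde BP-PB .
\]
We extend $P$ to $(0,X]$ by this linear equation.

Let $|\zeta|\leq\nu^2$ with $\nu$ large.
At $x=1/\nu$, the matrix $P$ is holomorphic in $z$ and bounded by a fixed power of $\nu$, by Lemma~\ref{lem:Riccati}.
On $[1/\nu,X]$ we have $v,\tilde v=O(\nu)$, so $B$ and $\tilde B$ are $O(\nu)$ after conjugation by $\mathrm{diag}(1,\nu)$.
Gronwall's inequality gives $|P|\leq\e^{C\nu}$.
Thus, for each $x$, $P_{12}$ is an entire function of $z$ of order at most $\frac12$.

\smallskip
\textit{Step 4: conclusion.}
Fix $x<X'$ and let $z\in\Pi$ tend to infinity along the line $\Re z=t_0$.
For such $z$ the formula for $P$ is valid on all of $(0,X]$, so
\[
P_{12}=\psi(x)\tilde\psi(x)\Bigl(D(z,t_0)-\int_x^X\bigl(\tilde\psi^{-2}-\psi^{-2}\bigr)\d y\Bigr).
\]
On $[x,X]$, both $|\psi(y)|$ and $|\tilde\psi(y)|$ are comparable to $|\kappa_0|^{-1/2}\e^{y\Re\kappa_0}$.
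With~\eqref{eq:DL} and $L=0$, this gives $P_{12}=O(1/|\kappa_0|)$.
By the Phragm\'en--Lindel\"of principle in the two half-planes, $P_{12}$ is bounded in $z$. By Liouville's theorem it is zero.

So, for $z\in\Pi$, we have $d=0$ and hence $\tilde\varphi^2=\varphi^2$ on $(0,X')$.
The common logarithmic derivative $p$ satisfies $(p-2v)_x=-z-p^2=(p-2\tilde v)_x$.
Therefore $\tilde v-v$ is constant on $(0,X')$, and the constant is $0$ because $u,\tilde u\to0$ as $x\to0_+$.
As $X'$ and $t_0$ were arbitrary, $\tilde v=v$.
\end{proof}

\subsection{Existence}\label{sec:existence}

\begin{proof}[Proof of Theorem~\ref{thm2}\,{\rm(ii)} and {\rm(iii)}]
Let $\mathfrak K'$ be the space of symmetric kernels $A$ such that $(yy')^{-\alpha-1/2}A$ is continuous on $[0,X]^2$, normed by the supremum of this function.
In $\mathfrak K'$, both $E$ and $E'$ are bounded on $[0,\infty)$.
So the distributional derivative of $\mu_+^\alpha E(\mu)$ is a function of size $O(\alpha\mu^{\alpha-1}+\mu^\alpha)$, plus a point mass at $0$ if $\alpha=0$.
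By~\eqref{eq:At} and Fubini's theorem, $t\mapsto A_t$ is $W^{1,1}_{\rm loc}$ with values in $\mathfrak K'$, and
\be\label{eq:decay}
\|A_t\|+\int_t^{t+1}\|\dot A_s\|\,\d s\leq C\int_t^\infty(1+\lambda-t)^\alpha|\sigma(\lambda)|\,\d\lambda\to0,\qquad t\to+\infty .
\ee

Consider the open set of $A\in\mathfrak K'$ for which $Q$ has no zeros in $[0,X]$.
By the Fredholm series, $A\mapsto U=x^{-2\alpha-1}R_x(x,x)$ is a holomorphic map from this set to $C[0,X]$.
Moreover $U(0)=\lim_{x\to0}x^{-2\alpha-1}A(x,x)$, which for $A=A_t$ is~\eqref{eq:datum}.
If $Q_\sigma$ has no zeros in the half-strip, then~\eqref{eq:v} is therefore a solution with datum $v_0$, by Theorem~\ref{thm1} and because almost every $t$ is regular.
It is tame by~\eqref{eq:decay}.

Conversely, let $\vB+u$ be a tame solution with datum $v_0$.
Let $T_*$ be the infimum of all $T'\geq T$ such that $Q_\sigma\neq0$ on $[0,X]\times[T',\infty)$. It is finite by~\eqref{eq:decay}.
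By part (i), $Q_\sigma(x,t)=\exp\bigl(-\int_0^xu(y,t)\d y\bigr)$ for $t>T_*$, and by continuity also for $t=T_*$.
So $Q_\sigma\neq0$ in a neighborhood of $[0,X]\times\{T_*\}$. Hence $T_*=T$ and $Q_\sigma$ has no zeros in the half-strip.

Part (iii) follows from part (ii) and Theorem~\ref{thm1}\,(i).
\end{proof}

\section{Proof of Theorem~\ref{thm3}}\label{sec:proof3}

\begin{proof}
Suppose first that $Q_\sigma(\cdot,0)$ has no zeros in $(0,X]$.
Since $\alpha>0$ and $\sigma$ is locally bounded, $t=0$ is regular.
The function $f$ of Theorem~\ref{thm1} is $O\bigl(\lambda^{\alpha/2}(1+\lambda)^{-\alpha/2-1/4}\bigr)$ uniformly in $x$, by~\eqref{eq:etabound}.
In particular $f^21_{\lambda>0}$ is bounded and continuous in $\lambda$, so the integral in~\eqref{eq:Lax} is a Lebesgue--Stieltjes integral.
Parts (ii)--(iv) of Theorem~\ref{thm1} now show that $f$ has all the required properties.

Next let $f$ be any function as in the statement.

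\smallskip
\textit{Step 1: a Schr\"odinger equation.}
Where $w\neq0$, put $q=w^{-2}\bigl(\frac12ww_{xx}-\frac14w_x^2+\frac14\alpha^2\bigr)$, so that $f_{xx}=(q-\lambda)f$.
If $w(x_0)=0$, the definition of $w$ shows that $f(x_0;\lambda_0)\neq0$ for some $\lambda_0$. Then~\eqref{eq:PV} gives $w_x(x_0)^2=\alpha^2>0$.
So $x_0$ is an isolated zero, and $q=\lambda_0+f_{xx}(\cdot;\lambda_0)/f(\cdot;\lambda_0)$ extends continuously to it.
Thus $q$ is continuous and $f_{xx}=(q-\lambda)f$ on $(0,X]$.
Locally uniformly in $x$ we get $f_{xx}=O((1+\lambda)^{3/4})$ and, by interpolation, $f_x=O((1+\lambda)^{1/4})$.
By (B), we may differentiate $w$ twice under the integral.

\smallskip
\textit{Step 2: the potential.}
Put
\[
S=\int_0^\infty\lambda f^2\,\d\sigma,\qquad N=\int_0^\infty(f_x^2+\lambda f^2)\,\d\sigma,\qquad b=\tfrac12w_{xx}-qw .
\]
The function $S$ is bounded and continuous.
From $(f_x^2+\lambda f^2)_x=2qff_x$ we get $N_x=q(2w_x-1)$.
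From $w_{xx}=N-2S+q(2w-x)$ we get $2b=N-2S-xq$.
Where $w\neq0$ we also have $b=(w_x^2-\alpha^2)/(4w)$, which gives $b_x=qw_x$. By continuity this holds everywhere.
Hence $(xq+2S)_x=-q$, that is, $(x^2q+2xS)_x=2S$. For some constant $\gamma$, therefore,
\be\label{eq:closed}
q=\frac\gamma{x^2}+2u_x,\qquad u=-\frac1x\int_0^xS\,\d y,\qquad|xu_x|\leq2\|S\|_x .
\ee
As $\varepsilon\to0$, the functions $\varepsilon^{-\alpha-1/2}f(\varepsilon x;\lambda)$ converge locally uniformly to a nonzero multiple of $x^{\alpha+1/2}$.
By~\eqref{eq:closed}, the limit solves $h''=\gamma x^{-2}h$. So $\gamma=\alpha^2-\frac14$.

\smallskip
\textit{Step 3: a Volterra equation.}
We use the standard estimates for perturbed Bessel operators, cf.~\cite{KT}.
Let $\rho=x/(1+x\sqrt\lambda)$ and
\[
G(x,y)=\tfrac\pi2\sqrt{xy}\,\bigl(\J_\alpha(y\sqrt\lambda)\mathrm Y_\alpha(x\sqrt\lambda)-\J_\alpha(x\sqrt\lambda)\mathrm Y_\alpha(y\sqrt\lambda)\bigr).
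\]
For $\alpha>0$ we have $|\sqrt x\,\J_\alpha(x\sqrt\lambda)|\leq C\lambda^{\alpha/2}\rho^{\alpha+1/2}$ and $|\sqrt x\,\mathrm Y_\alpha(x\sqrt\lambda)|\leq C\lambda^{-\alpha/2}\rho^{1/2-\alpha}$.
Hence $|G(x,y)|\leq C\rho(x)^{\alpha+1/2}\rho(y)^{1/2-\alpha}$ for $y\leq x$. We claim that
\be\label{eq:Volterra}
f(x;\lambda)=\sqrt x\,\J_\alpha(x\sqrt\lambda)+2\int_0^xG(x,y)\,u_y(y)\,f(y;\lambda)\,\d y .
\ee
Indeed, the integral is $O(x^{\alpha+3/2})$. The difference of the two sides thus solves $h''=(q_0-\lambda)h$ and is $o(x^{\alpha+1/2})$, so it vanishes.

By~\eqref{eq:closed}, \eqref{eq:Volterra}, and Gronwall's inequality, $F=\lambda^{-\alpha/2}\rho^{-\alpha-1/2}f$ is bounded uniformly in $x$ and $\lambda$.
Given two solutions $f,\tilde f$, let $\delta(x)=\sup_\lambda\|F-\tilde F\|_x$.
Since $\lambda^{\alpha+1}\rho^{2\alpha+1}\leq\lambda^{1/2}$, condition (B) gives $\|S-\tilde S\|_x\leq C\delta(x)$. Hence $x|u_x-\tilde u_x|\leq C\delta(x)$.
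Subtracting the two equations~\eqref{eq:Volterra} now yields $\delta(x)\leq C\int_0^x\delta(y)\d y$. So $\delta=0$, which proves uniqueness.

\smallskip
Finally, suppose that a solution exists on $(0,X]$.
By uniqueness on smaller intervals, it agrees with the function of Theorem~\ref{thm1} up to the first zero of $Q_\sigma(\cdot,0)$.
Since $S$ is bounded, \eqref{eq:TW} keeps $Q_\sigma(\cdot,0)$ bounded away from $0$ there. So there is no zero in $(0,X]$.
\end{proof}

\end{document}
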